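\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Hess}{\operatorname{Hess}}
\renewcommand{\Re}{\operatorname{Re}}
\title{Subcritical Stein manifolds split along\\ a complex hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By a theorem of Cieliebak~\cite{Ci}, a subcritical Stein manifold $W$ can be
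deformed into a product $V\times\C$. We show that the factor $V$ can be found
inside $W$, without changing the complex structure.

\begin{thm}\label{thm:main}
Every subcritical Stein manifold $(W,J)$ contains a closed complex
hypersurface $V$ whose inclusion extends to a diffeomorphism
$$F:V\times\C\to W,\qquad F(q,0)=q,$$
such that $F^*J$ is Stein homotopic to $J|_V\times i$.
\end{thm}

The terminology is that of~\cite{Ci}.

{\em Subcritical. }Plurisubharmonic always means strictly plurisubharmonic. A
Stein manifold of complex dimension $n$ is subcritical if some exhausting
plurisubharmonic Morse function on it has no critical point of index $n$.
Infinitely many critical points are allowed.

{\em Stein homotopic. }Two Stein structures are Stein homotopic if they are
joined by a path of Stein structures, together with exhausting
plurisubharmonic functions whose critical points do not escape to infinity
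along the path.

{\em Closed complex hypersurface. }This means a nonsingular, properly embedded
complex submanifold of codimension one. It is itself a Stein manifold.
\medskip

In~\cite{Ci}, and in the Weinstein version~\cite[Section 14.4]{CE1}, the factor
is an abstract handlebody whose complex structure is related to $J$ only up to
homotopy. The results of Eliashberg, Ogawa and Yoshiyasu~\cite{EOY} on products
with $\C$ concern the symplectomorphism type. For a fixed complex structure,
Giroux and Pardon~\cite{GP} find in every Stein domain a complex hypersurface
that is the fibre of a Lefschetz fibration. The domain is then recovered from
the product by attaching handles of index $n$, over whose number there is no
control. Closed hypersurfaces with some control on their topology were
constructed in the ball by Alarc\'on, Globevnik and L\'opez~\cite{AGL}, and
closed curves of any topology in pseudoconvex Runge domains of $\C^2$ by
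Alarc\'on~\cite{Al}. Theorem~\ref{thm:main} controls the embedding as well as
the hypersurface. This is a real restriction, since $\C^2$ contains knotted
closed holomorphic discs~\cite{BKW}.

The diffeomorphism exists beyond the subcritical case. Say that $W$ has {\em
finite type} if some exhausting plurisubharmonic function has compact critical
set. For such manifolds the obvious obstruction is the only one.

\begin{thm}\label{thm:finite}
For a Stein manifold $W$ of finite type and dimension $n\geq4$ the following
are equivalent:
\begin{enumerate}
\item[(i)] $W$ is homotopy equivalent to a CW complex of dimension $<n$;
\item[(ii)] $W$ deformation retracts onto a closed complex hypersurface;
\item[(iii)] the inclusion of some closed complex hypersurface $V$ extends to a
diffeomorphism $V\times\C\to W$.
\end{enumerate}
\end{thm}

This applies to all smooth contractible affine varieties of dimension $\geq 4$.
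It also applies to McLean's exotic Stein structures on $\R^{2n}$~\cite{Mc},
which cannot be deformed into products with $\C$.

The map $F$ in Theorem~\ref{thm:main} cannot in general be made holomorphic.

\begin{example}
Let $n\geq3$, let $B$ be a product of $n-1$ bounded annuli, and let $W\to B$ be
a topologically nontrivial holomorphic line bundle. Add to an exhausting
plurisubharmonic Morse function on $B$ the squared norm of a negatively curved
Hermitian metric. The sum shows that $W$ is subcritical. Suppose $W$ were
biholomorphic to $V\times\C$. Since $B$ contains no entire curve, the lines
$\{q\}\times\C$ would be the fibres. Then $V\times0$ and $V\times1$ would be
disjoint sections, and the bundle would be trivial. As every point of $W$ lies
on an embedded $\C$, the question of Cieliebak and Hind in~\cite{Ci} has a
negative answer for $n\geq3$.
\end{example}

We do not claim that $V$ stays complex during the Stein homotopy, and we leave
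the following question open.

{\em Can $F$ be chosen so that the resulting projection $W\to\C$ is
holomorphic?}
\medskip

The difficulty in Theorem~\ref{thm:main} is that a hypersurface acquires new
topology when it is extended to a larger domain, and cycles of dimension $n-1$
can never be killed later. The main point (Lemma~\ref{lem:cap}) is that a
suitable extension creates only handles of index $\leq n-2$. Their effect is
then undone by surgeries along isotropic discs (Lemma~\ref{lem:absorb}). The
extension uses shears by high powers of a coordinate, a device found in the
work of Stens{\o}nes~\cite{St} and Globevnik~\cite{Gl}. It is globalized by the
method of convex bumps, in the form used by Forstneri\v c~\cite{Fo}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We assume that $W$ is connected and $n\geq2$; for $n=1$ one takes a point for
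$V$. A {\em domain} is a compact region in $W$ with smooth strongly
pseudoconvex boundary, possibly disconnected or empty. The contact structure on
its boundary is denoted by $\xi$. We write $K\prec K'$ if $K\subset\Int K'$ and
the cobordism between them carries a plurisubharmonic function without critical
points that is constant on $\p K$ and on $\p K'$. This relation is transitive
and is stable under $C^2$-small perturbations. A function with compact strongly
pseudoconvex regular levels becomes plurisubharmonic after composition with a
convex function, and we make such changes without comment.

We use the following known results.

\begin{enumerate}
\item[(T1)] (\cite{EM}, \cite[Chapter 7]{CE1}) Isotropic immersions into a
contact manifold of dimension $2n-1$ satisfy the relative $C^0$-dense
$h$-principle, and generic ones are embeddings. A smooth isotopy starting at a
closed isotropic submanifold of dimension $\leq n-2$ can be $C^0$-approximated
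by an isotropic isotopy with the same start.

\item[(T2)] (\cite[Section 10.1]{CE1}) On a Stein cobordism with one critical
point, every isotropic isotopy of the attaching sphere is realized by deforming
the plurisubharmonic function, keeping the complex structure and the critical
point.

\item[(T3)] (\cite{El1}, \cite[Chapter 4]{CE1}; see also \cite[Section
2]{CE2}) Fix $1\leq k\leq n$. On $\C^n$ let $R=|(x_1,\dots,x_k)|$, let $r$ be
the distance from $\R^k\times0$, and put $\Psi_0=2r^2-R^2$. For small
$\delta>0$ there is a function $\Psi(r,R)$ on $\{r\leq\delta,\
R\leq1+\delta\}$ with the following properties. It equals $\Psi_0$ near the
boundary, its only critical point is the origin, its levels are strongly
pseudoconvex elsewhere, $\p\Psi/\p r>0$ for $r>0$, and $\Psi<-1$ on $\{r=0\}$.

\item[(T4)] (\cite[Theorem 4.1]{FS}) Let $K$ and $K\cup H$ be compact sets,
holomorphically convex in Stein neighbourhoods, with $H$ a totally real
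submanifold. Consider a smooth map to a complex manifold that is holomorphic
near $K$ and $\bar\p$-flat along $H$. It can be approximated by maps
holomorphic near $K\cup H$, uniformly on $K$ and with any given number of
derivatives at the points of $H$.

\item[(T5)] (\cite[Theorem 4.1]{Fo}) Let $A_1,A_2$ be compact sets such that
$A_1\cup A_2$ is a domain and $\overline{A_1\setminus
A_2}\cap\overline{A_2\setminus A_1}=\emptyset$. Let $\gamma$ be an injective
holomorphic map sufficiently close to the identity on a fixed neighbourhood of
$A_1\cap A_2$. Then $\gamma\circ\alpha_1=\alpha_2$ near $A_1\cap A_2$, where
$\alpha_j$ is injective, holomorphic and close to the identity on a fixed
neighbourhood of $A_j$.

\item[(T6)] (\cite{El2}, \cite[Chapters 14 and 15]{CE1}) Two subcritical Stein
structures that are homotopic as almost complex structures are Stein homotopic,
provided that $n\geq3$ or that they share a subcritical exhausting
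plurisubharmonic Morse function.
\end{enumerate}

{\em Pairs. }A {\em pair} $(K,V)$ consists of a domain $K$ and a closed complex
hypersurface $V$ in a neighbourhood of $K$, transverse to $\p K$ and possibly
empty. It comes with a smooth complex valued function $f$ whose regular zero
set is $V$, inducing the complex coorientation. All our constructions extend
$f$, up to a small perturbation. We also write $V$ for $V\cap K$, and we always
trivialize the normal bundle of $V$ in the homotopy class given by $f$.

In the smooth category one can attach two kinds of handles to a pair. A {\em
tangential} $i$-handle is a copy of $D^i\times D^{2n-2-i}\times(D^2,0)$,
attached to $(\p K,\p V)$. A {\em free} handle is attached to $\p K\setminus\p
V$ and leaves $V$ unchanged. We call a pair {\em subcritical} if it is built
from tangential handles and free handles of index $<n$. We call it {\em split}
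if no free handles are needed, that is, if $(K,V)\cong(V\times D^2,V\times0)$
with corners rounded. Tangential handles can be made thin in the direction of
$D^2$ and attached first. So a subcritical pair is $V\times D^2$ with free
handles of index $<n$ attached.

Let $\Delta\subset\p K$ be an $i$-disc that meets $\p V$ exactly along
$\p\Delta$. A {\em surgery along} $\Delta$ adds a collar to $K$, and adds to
$V$ an $i$-handle whose core is $\Delta$ pushed into the collar. For the pair
this amounts to a tangential $i$-handle followed by a free $(i+1)$-handle. The
attaching sphere of the latter consists of $\Delta$ and a parallel of the core
of the former. Such a surgery is what happens to the sublevel sets of a
function without critical points when its restriction to $V$ passes a critical
point of index $i$; see~\cite[Section 6.2]{GS}. In particular, surgeries of
index $i\leq n-2$ preserve subcriticality.

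The first lemma is the general position argument of~\cite{Ci}.

\begin{lemma}\label{lem:gp}
Let $V$ be a Stein domain of complex dimension $n-1$, and let
$\Lambda\subset\p(V\times D^2)$ be an embedded sphere of dimension $\leq n-2$.
Then $\Lambda$ is isotopic to a sphere in $\p V\times\{1\}$. If $\Lambda\subset
V\times S^1$ and its projection to $S^1$ is null-homotopic, then the isotopy
can be chosen in $V\times S^1$.
\end{lemma}

\begin{proof}
The skeleton $\Sigma$ of $V$ has dimension $\leq n-1$, so after a perturbation
$\Lambda$ misses $\Sigma\times S^1$. The gradient flow of $V$ then moves it
into $\p V\times D^2$, or into $\p V\times S^1$ in the second case. There it is
homotopic to a sphere in $\p V\times\{1\}$, which is generically embedded.
Since $2(n-2)+2\leq2n-1$, homotopy implies isotopy.
\end{proof}

{\em Corners. }Let $L=\{\rho_1\leq0,\dots,\rho_l\leq0\}$ be compact. A {\em
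weight} at $q\in\p L$ is a vector $\theta$ with $\theta_j\geq0$,
$\sum\theta_j=1$, and $\theta_j=0$ whenever $\rho_j(q)<0$. Put
$\rho_\theta=\sum\theta_j\rho_j$ and call $d\rho_\theta(q)$ a {\em conormal}.
In our examples no conormal vanishes. We say that $V$ is transverse to $\p L$
if no conormal vanishes on $TV$. A partition of unity then gives a vector field
tangent to $V$ on which all conormals are positive. Rounding the corners
transversely to this field defines $(L,V)$ up to diffeomorphism, and the result
is unchanged by deformations that preserve transversality.

We call $L\subset\C^n$ a {\em polyhedron} if it is convex with nonempty
interior and the following hold. Each $\rho_j$ either has positive definite
Hessian or equals $|\ell_j|^2-1$ with $\ell_j$ complex affine. The
hypersurfaces $\{\rho_j=0\}$ meet transversely along $L$. Any $n$ or fewer of
the $d\ell_j$ are linearly independent.

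An affine function $z$ is {\em generic} for $L$ if $L\cap\{|z|\leq1\}$ is again
a polyhedron and if, for any two strata $S,S'$ of $\p L$, the condition
$z(q)=z(q')\in S^1$ has codimension $3$ in $\{(q,q')\in S\times S':q\neq q'\}$.
By Sard's theorem, almost every $z$ for which $\{|z|<1\}$ meets $L$ is generic.

\begin{lemma}\label{lem:cap}
Let $z$ be generic for a polyhedron $L$, and put $K=L\cap\{|z|\leq1\}$. Let $P$
be a polynomial whose zero set $V$ is regular near $K$ and transverse to $\p
K$. Then $P$ can be approximated, locally uniformly on $\{|z|<1\}$, by
polynomials whose zero set $V'$ is regular near $L$ and transverse to $\p L$,
and such that $(L,V')$ arises from $(K,V)$ by surgeries of index $\leq n-2$.
\end{lemma}

\begin{proof}
{\em Step 1: general position. }Choose affine coordinates $(z,u)$, write
$z=e^\zeta$ with $\zeta=x+it$, and let $V_z$ denote the slices of $V$. For a
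weight $\theta$ at $q$, let $\om$ be the complex linear form with
$\Re\om=d\rho_\theta(q)$, and let $\om_u$ be its restriction to $\ker dz$. The
set $M$ of all $(q,\theta)$ with $|z(q)|=1$ is a finite union of manifolds of
dimension $\leq2n-2$.

Call $q$ a {\em tip} if $\om_u=0$ for some $(q,\theta)\in M$. In this case
$\Hess\rho_\theta$ is positive definite. Indeed, if only the functions
$|\ell_j|^2-1$ occur in $\rho_\theta$, then $\om_u=0$ is a linear relation
between $dz$ and the corresponding $d\ell_j$, so at least $n$ of these occur.
Hence a tip is the only point of $L$ in its slice, and it lies over the
boundary of the convex set $z(L)$. No conormal at a tip is a multiple of $dx$,
because $K$ is a polyhedron. So no supporting line of $z(L)$ at such a point is
tangent to the unit circle, and there are only finitely many tips.

Fix a generic vector $v\in\ker dz$. Then $d\ell_j(v)\neq0$ for all $j$, so
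every $\Hess\rho_\theta$ is positive definite on $\C v$. Moreover, the equation
$\om(v)=0$ has codimension $2$ in $M\cap\{\om_u\neq0\}$.

Call $(q,\theta)\in M$ a {\em tangency} if $q\in V$ and $\om$ vanishes on
$T_qV_z$. After a small perturbation of $P$ among polynomials of some fixed
degree $\geq3$, we have:
\begin{enumerate}
\item[(a)] the homogeneous part of $P$ of top degree is nonzero at $v$, and the
slices $V_z$ with $|z|=1$ are regular;
\item[(b)] $V$ contains no tip, and is transverse to the lines $q+\C v$ through
the tips and to every stratum of $\p K$;
\item[(c)] there are at most countably many tangencies, and two tangencies with
the same $t$ have the same $q$.
\end{enumerate}
These follow from parametric transversality. A singular point of a slice
imposes $2n$ real conditions and depends on $2n-1$ parameters. A tangency
imposes $2n-2$ conditions and depends on at most $2n-2$ parameters. Two
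tangencies at different points of one slice impose $4n-4$ conditions and, since
$z$ is generic, depend on at most $4n-5$ parameters.

At a tangency we can write $d\rho_\theta|_{TV}=a\,dx+b\,dt$, and $b\neq0$ by
(b). The sign of $b$ depends only on $q$, for otherwise a convex combination of
weights would give $b=0$. By (c) it depends only on $t$. So the arguments of
the tangencies form two disjoint countable compact sets $T^+,T^-$, according to
this sign, and these contain no argument of a tip. Choose a positive function
$m(t)$ on the circle whose derivative $\mu=m'$ equals $\pm1$ near $T^\pm$ and
vanishes near the arguments of the tips.

{\em Step 2: a height function. }For small $\eta>0$ put
$$h=\chi(x)+\kappa(x)m(t).$$
Here $\kappa\geq0$ is supported in $(-\eta,\eta)$, is nondecreasing for
$x\leq0$, and equals $1$ near $0$. The function $\chi$ equals $x$ near
$(-\infty,0]$ and afterwards grows so fast that $\p h/\p x>0$. For $\eta$ small
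we have $(L\cap\{x\leq-\eta\},V)\cong(K,V)$, and for all weights $\theta$ and
all $\nu\geq0$:
\begin{enumerate}
\item[(d)] $d\rho_\theta+\nu\,dh\neq0$ at points of $\p L$ with $x\geq-\eta$;
\item[(e)] $(d\rho_\theta+\nu\,dh)|_{TV}\neq0$ at points of $V\cap\p L$ with
$-\eta\leq x\leq0$.
\end{enumerate}
A point violating (d) has $x\geq\eta$ or is close to a tip, so $\p h/\p t=0$
there. It would therefore minimize the convex function $|z|$ on $L$, whereas
$\min_L|z|<e^{-\eta}$. A point violating (e) is close to a tangency, so the
coefficient $b+\nu\kappa\mu$ of $dt$ cannot vanish.

We perturb $P$ once more. This preserves (a), (b), (e) and the property that
$\mu$ is the sign of $b$ at every tangency, and achieves:
\begin{enumerate}
\item[(f)] Let $(q,\theta,s)\in M\times\C$ satisfy $\om_u\neq0$ and
$s\,\om(v)\in\R\cdot(1-i\mu(t))$. If $q-sv$ is a critical point of the linear
function $\om$ on $V_z$, then it is nondegenerate.
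\end{enumerate}
Indeed, by the choice of $v$ these triples form a set of dimension $\leq2n-1$,
while a degenerate critical point imposes $2n$ real conditions on $P$. For
$n=2$ the condition is empty.

{\em Step 3: the shear. }Let $V_N$ be the zero set of
$$P_N(q)=P(q-sv),\qquad s=z^N.$$
Then $P_N\to P$ on $\{|z|<1\}$. By (a), $|s|$ is bounded on $V_N\cap L$
independently of $N$, so $x\leq O(1/N)$ there. For $\eta$ small and $N$ large,
$V_N$ is therefore regular near $L$, and $z$ is a submersion on $V_N\cap
L\cap\{x\geq-\eta\}$.

{\em Claim. For large $N$ the following holds. Let $q\in V_N\cap\p L$ with
$x\geq-\eta$, let $\theta$ be a weight at $q$, and let $\nu\geq0$. If $q$ is a
critical point of $G=(\rho_\theta+\nu h)|_{V_N}$, then $\Hess G$ is positive
definite on an $(n-1)$-dimensional subspace of $T_qV_N\cap\ker dh$.}

Suppose this fails along a sequence $N\to\infty$. We may assume that
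$(q,\theta,s)$ converges. If the limit of $x$ were negative, then $Ns\to0$ and
we would contradict (e). So $x\to0$, and $h=x+m(t)$ near $q$.

Near the limit of $q-sv$, parametrize $V$ by a holomorphic map
$\sigma(\zeta,p)$, $p\in\C^{n-2}$, with $z\circ\sigma=e^\zeta$. Then $V_N$ is
parametrized by $\sigma+e^{N\zeta}v$. Since $dh=\Re\bigl((1-i\mu)d\zeta\bigr)$,
the critical point equations are
\begin{equation}\label{eq:crit}
\om(\sigma_p)=0,\qquad \om(\sigma_\zeta)+Ns\,\om(v)+\nu(1-i\mu)=0.
\end{equation}
So we may assume that $\nu/N$ converges. If $\om_u\neq0$ in the limit, then (f)
applies, and the limit $Q$ of the complex quadratic form $\om(\sigma_{pp})$ is
nondegenerate. In that case fix a real subspace $\Pi\subset\C^{n-2}$ of
dimension $n-2$ on which $\Re Q$ is positive definite.

{\em Case 1: $s\to0$ or $\lim\nu/N>0$. }Here $\om_u\neq0$ in the limit, by (b)
or by~\eqref{eq:crit} respectively. Consider the tangent vectors
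$$\dot p\in\Pi,\qquad \dot\zeta=i\tau(1+i\mu),\quad\tau\in\R.$$
They form an $(n-1)$-dimensional subspace of $\ker dh$. By~\eqref{eq:crit}, the
second derivative of $e^{N\zeta}v$ contributes to $\Hess G$ the term
$$\Re\bigl(N^2s\,\om(v)\dot\zeta^2\bigr)
=N\tau^2\Bigl[\Re\bigl(\om(\sigma_\zeta)(1+i\mu)^2\bigr)+\nu(1+\mu^2)\Bigr].$$
The bracket is at least $c(1+\nu)$ for some $c>0$. This is clear if
$\nu\to\infty$. If $s\to0$, then the limit is a tangency and
$\om(\sigma_\zeta)\to a-ib$, so the first summand tends to
$a(1-\mu^2)+2b\mu=2|b|>0$. Since $\Hess\rho_\theta\geq0$, we obtain
$$\Hess G\geq c|\dot p|^2+cN(1+\nu)\tau^2-C|\dot p||\tau|-C(1+\nu)\tau^2$$
with positive constants independent of $N$. This is positive definite for large
$N$.

{\em Case 2: $\lim s\neq0$ and $\nu/N\to0$. }Use $(s,p)$ as coordinates on
$V_N$. The first two derivatives of $\zeta$ with respect to $s$ are $O(1/N)$,
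so $\Hess G$ converges to
$$\Hess\rho_\theta(\sigma_p\dot p+\dot s\,v)+\Re\bigl(\om(\sigma_{pp})(\dot
p)\bigr).$$
If $\om_u\neq0$, this form is positive definite on $\Pi\oplus\C$, because
$\Hess\rho_\theta$ is nonnegative and is positive on $\C v$. If $\om_u=0$, then
we are at a tip. The second term vanishes, and the first is positive definite
by (b). In both cases $\Hess G$ is, for large $N$, positive definite on a
subspace of dimension $n$, which we intersect with $\ker dh$. This proves the
claim.

{\em Step 4: Morse theory. }Fix a large $N$. Add a small constant to $P_N$ so
that its zero set $V'$ is transverse to $\p L$. By compactness the claim
persists for $V'$, and $(L\cap\{x\leq-\eta\},V')\cong(K,V)$. Modify $h$ on
$\{x<-2\eta\}$ so that it is smooth and less than $-\eta$ there. On $\Int L$
consider the exhausting function
$$\psi=h-\eps\sum_j\log(-\rho_j).$$
For small $\eps$, the set $\{\psi\leq-\eta\}$ is a rounding of
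$L\cap\{x\leq-\eta\}$, and high sublevel sets are roundings of $L$.

At a critical point of $\psi|_{V'}$ we have $dh+\sum\lambda_jd\rho_j=0$ on
$TV'$, where $\lambda_j=\eps/|\rho_j|$. By transversality the $\lambda_j$ stay
bounded as $\eps\to0$, so $\psi-h\to0$ at these points. Hence critical points
with $\psi\geq-\eta$ accumulate only in $\{x\geq-\eta\}$. There
$dh|_{TV'}\neq0$, so the limits are points as in the claim, with
$\nu=1/\sum\lambda_j$. The Hessian of $\psi|_{V'}$ is that of
$(h+\sum\lambda_j\rho_j)|_{V'}$ plus
$$\eps^{-1}\sum_j(\lambda_jd\rho_j)^2\geq(l\eps)^{-1}dh^2.$$
For small $\eps$ it is thus positive definite on a subspace of dimension $n$.
After a small perturbation, the critical points of $\psi|_{V'}$ above the level
$-\eta$ are nondegenerate of index $\leq(2n-2)-n=n-2$. The same limiting
argument and (d) show that $\psi$ itself has no critical point in
$\{\psi\geq-\eta\}$. This proves the lemma.
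\end{proof}

Away from the cap $L\cap\{|z|\geq1\}$, Step 4 uses only that $h<-\eta$ and that
$V'$ is smooth and transverse to the boundary. So the conclusion also holds for
a larger region that coincides with $L$ near the cap.

\begin{lemma}\label{lem:extend}
Let $(K,V)$ be a subcritical pair and $K\prec K'$. Then there is a subcritical
pair $(K_1,V_1)$ with $K_1$ arbitrarily $C^2$-close to $K'$ and $V_1$
arbitrarily close to $V$ near $K$.
\end{lemma}

\begin{proof}
One passes from $K$ to $K'$ by finitely many convex bumps (\cite{HL},
\cite{Fo}). A convex bump is an inclusion of domains $A\subset A'$ with the
following property: in some holomorphic chart onto the ball $B_5\subset\C^n$
both are defined by functions with positive definite Hessian, and they agree
outside a compact subset of $B_1$. A diffeomorphism close to the identity takes
such a chain to another one. So it suffices to pass from a subcritical pair
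$(A,V)$ to one whose domain is $\Phi(A')$, with $\Phi$ arbitrarily close to the
identity.

Put $C=A\cap\bar B_4$ and $L_0=A'\cap\bar B_4$. After changing the radius
slightly, $L_0$ is a polyhedron and $V$ is transverse to $\p C$. Half-spaces
are limits of cylinders. So we can choose affine functions $z_1,\dots,z_d$ with
$|z_j|<1$ on $C$ and $z_j$ generic for $L_{j-1}$, where
$L_j=L_{j-1}\cap\{|z_j|\leq1\}$, such that $L_d$ is as close to $C$ as we like.
By convexity the conormal directions of $L_d$ are then close to those of $C$.
Hence $V$ is transverse to $\p L_d$, and $(A\cup L_d,V)\cong(A,V)$. All the
caps lie in $A'\setminus A\subset B_1$.

Near the convex set $L_d$, the hypersurface $V$ has a holomorphic defining
function $g$. Approximate $g$ by a polynomial, and apply Lemma~\ref{lem:cap} to
the inclusions $L_d\subset L_{d-1}\subset\dots\subset L_0$ in turn. We get a
polynomial $P$ that is arbitrarily close to $g$ on a fixed convex neighbourhood
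of $C$. Patching $\{P=0\}$ with $V$ by a cutoff in $B_3\setminus B_2$ gives a
smooth submanifold $\tilde V$. The smooth pair $(A',\tilde V)$ arises from
$(A,V)$ by surgeries of index $\leq n-2$.

It remains to make the patching holomorphic. By Cartan's Theorem B, there are a
holomorphic function $a$ and a holomorphic vector field $X$ near $C$ with
$ag+dg(X)=1$. By the implicit function theorem, the equation
$$e^{\lambda a(q)}P\bigl(q+\lambda X(q)\bigr)=g(q)$$
has a small holomorphic solution $\lambda(q)$. So
$\gamma(q)=q+\lambda(q)X(q)$ is close to the identity and
$\gamma^{-1}\{P=0\}=V$. Apply (T5) to $A_1=A'\setminus B_2$ and $A_2=A'\cap\bar
B_3$. The hypersurfaces $\alpha_1^{-1}(V)$ and $\alpha_2^{-1}\{P=0\}$ agree on
the overlap, and so define a complex hypersurface $V_1$ in a fixed
neighbourhood of $A'$.

Let $\Phi$ interpolate between $\alpha_1^{-1}$ and $\alpha_2^{-1}$ in
$B_3\setminus B_2$. Then $\Phi^{-1}(V_1)$ equals $\tilde V$ outside this shell,
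and inside it both are $C^1$-close to $V$. Hence
$(\Phi(A'),V_1)\cong(A',\tilde V)$.
\end{proof}

The next lemma is a variant of Eliashberg's handle attachment~\cite{El1}. We
use the notation of (T3). Let $S=\{r=0,\ R=1\}$ be the unit sphere in $\R^k$,
and let $E$ be the complex hyperplane $\{z_1=1/2\}$.

\begin{lemma}\label{lem:model}
Let $(K,V)$ be a pair, and let $K'$ be a domain containing $K$ in its interior.
Assume one of the following.
\begin{enumerate}
\item[(A)] The cobordism from $K$ to $K'$ is Stein with one critical point, of
index $k$. The attaching sphere misses $V$, and $f/|f|$ is null-homotopic on
it.
\item[(B)] We have $K\prec K'$ and an isotropic embedding $j:S\to\p K$ whose
complex normal bundle in $\xi$ is trivial. Moreover $j^{-1}(V)=S\cap E$, and
along this set $dj$ maps the normal of $S\cap E$ in $S$ into the symplectic
normal bundle of $\p V$.
\end{enumerate}
Then there is a pair $(K_1,V_1)$ with $K_1\prec K'$ that arises from $(K,V)$ by
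attaching a free $k$-handle in case (A), and by surgery along
$j(S\cap\{x_1\geq1/2\})$ in case (B). We can arrange that $\Int K_1$ contains a
given compact subset of $\Int K$, on which $V_1$ is arbitrarily close to $V$.
\end{lemma}

\begin{proof}
Case (A) with $k=0$ just adds a small ball, so let $k\geq1$. Normalize the
plurisubharmonic function $\phi$ on the cobordism to be $-1$ on $\p K$, and to
be $0$ at the critical point in case (A) and on $\p K'$ in case (B). Put
$H=\{r=0,\ R\leq1\}$ in case (A), and $H=\{r=0,\ 1/8\leq R\leq1\}$ in case (B).
Maps on $H$ are understood to extend slightly beyond its boundary.

We first find holomorphic coordinates near an embedded copy of $H$ in which
$\phi=\Psi_0$. Two kinds of changes of $\phi$ will be used. Both move $\p K$
only $C^1$-slightly, so they do not affect the smooth type of the pair.

{\em Transport. }If the $1$-jet of an embedding along a submanifold is
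perturbed slightly in $C^3$, then a diffeomorphism $\Phi$ that is $C^2$-close
to the identity carries the old jet to the new one. We replace $\phi$ by
$\phi\circ\Phi^{-1}$.

{\em Interpolation. }Suppose that, in holomorphic coordinates, $\phi$ and
$\Psi_0$ agree to first order along a submanifold. Let $\chi$ be a cutoff
function of the distance $\varrho$ from it, with small support and with
$\varrho\chi'$ and $\varrho^2\chi''$ small. Since $\phi-\Psi_0=O(\varrho^2)$,
the function $(1-\chi)\phi+\chi\Psi_0$ is plurisubharmonic and $C^1$-close to
$\phi$. We replace $\phi$ by it.

{\em Coordinates in case (A). }By the Morse lemma, we can parametrize the
stable disc by $H$ so that $\phi=\Psi_0$ on $H$. The disc is isotropic for
$d\phi\circ J$, and $d\phi$ vanishes on the orthogonal complement of its
complexified tangent bundle. Trivializing this complement extends the
parametrization to a complex linear $1$-jet along $H$, under which $\phi$ and
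$\Psi_0$ agree to first order. Approximate this jet by a real analytic one,
complexify it, and apply transport and interpolation.

No critical point is created. This needs checking only near the origin. There
$\Hess\phi$ is positive definite on $\{R=0\}$, so the derivatives of $\phi$ and
$\Psi_0$ along $r\p_r-R\p_R$ are both at least $c(r^2+R^2)$. The cutoff
contributes only $r\chi'\cdot O(r^2)$. We put $V_1=V$.

{\em Coordinates in case (B). }Extend $dj$ to a complex linear isomorphism
$T\C^n|_S\to j^*TW$ that pulls $d\phi$ back to $d\Psi_0$ and maps $TE$ to $TV$
along $S\cap E$. On $0\times\C^{n-k}$ we use the trivialization of the normal
bundle, which is tangent to $V$ along $S\cap E$. The image of the remaining
direction is constrained only by the value of $\p\phi$. Along $S\cap E$ we take
this direction tangent to $H\cap E$ and choose its image in $TV$, which is
possible because $V$ is transverse to $\p K$.

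Approximate this jet by that of a holomorphic embedding $Z$ near $S$ with
$Z(E)\subset V$. To do so, first approximate on $E$ by a map into $V$. Embed
$W$ in a Euclidean space and extend this map to a holomorphic map $Z_0$ near
$S$. Then take $Z_0+(z_1-\frac12)Z_1$, where $Z_1$ approximates the smooth jet
obtained by division, and retract holomorphically onto $W$. After transport and
interpolation along $S$, we have $\phi\circ Z=\Psi_0$ and $Z^{-1}(V)=E$ near
$S$.

The gradient flow of $\phi$ sweeps $Z(S)$ out to an isotropic annulus, which
continues $Z(H)$. As in case (A), $Z$ extends to a smooth embedding near $H$,
$\bar\p$-flat along $H$, under which $\phi$ and $\Psi_0$ agree to first order
along $H$. Glue a neighbourhood of $H$ in $\C^n$ to a neighbourhood of $K$ by
means of $Z$ near $S$. In the resulting complex manifold, $V\cup E$ is a
complex hypersurface. The set $H$ is attached $J$-orthogonally to the levels of
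$\phi$, so its union with a slight enlargement of $K$ is holomorphically convex
in a Stein neighbourhood~\cite[Chapter 8]{CE1}. By (T4), the map to $W$ given
by the identity and by $Z$ is approximated by a holomorphic embedding $\Theta$
near this union. Put $V_1=\Theta(V\cup E)$, and apply transport (with
$\Phi=\Theta$ near $K$) and interpolation along $H$. In the coordinates given
by $\Theta$ we now have $\phi=\Psi_0$ and $V_1=E$ near $H$.

{\em The new domain. }Choose $\delta$ small, and let $\phi_1$ be obtained from
$\phi$ by substituting $\Psi$ for $\Psi_0$ in the $\delta$-tube around $H$. In
case (A), the domain $K_1$ bounded by $\{\phi_1=-1\}$ has the required
properties, and $f$ extends over the handle without zeros.

In case (B), $\phi_1$ is defined where $\phi\leq-1/32$. Choose an increasing
function $g$ with $g(-1/8)=-1$, so steep that $g\circ\phi<\phi_1$ where
$\phi\leq-1/6$ and $g\circ\phi>\phi_1$ near $\{\phi=-1/32\}$. A smoothed
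maximum of $\phi_1$ and $g\circ\phi$ has strongly pseudoconvex levels, and it
extends by $g\circ\phi$ up to $\p K'$. It has no critical points, since in the
tube both functions increase with $r$ for $r>0$ and decrease with $R$ for
$r=0$. So its level $-1$ bounds a domain $K_1\prec K'$.

This domain is the union of $K$ and a thin tube around $H\cap\{R^2\geq1/8\}$,
whose radius depends only on $R$. The hyperplane $E$ meets the tube in a handle
with core $H\cap E$. The lens $H\cap\{x_1\geq1/2\}$ exhibits this core as a
push-off of $S\cap\{x_1\geq1/2\}$. This is the asserted surgery. The function
$f$ extends because $K_1$ deformation retracts onto $K$.
\end{proof}

\begin{lemma}\label{lem:absorb}
Let $(K,V)$ be a subcritical pair and $K\prec K'$. Then there is a split pair
$(K_1,V_1)$ with $K_1\prec K'$. We can arrange that $\Int K_1$ contains a given
compact subset of $\Int K$, on which $V_1$ is arbitrarily close to $V$.
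\end{lemma}

\begin{proof}
Write $K=V\times D^2\cup h_1\cup\dots\cup h_m$ with free handles of index $<n$.
It suffices to reduce $m$ by one. Let $i$ be the index of $h_1$.

The function $f/|f|$ extends over $h_1$. So by Lemma~\ref{lem:gp} we may assume
that the attaching sphere is $\Lambda\times\{1\}$ with $\Lambda\subset\p V$.
Let $\Delta$ be the $i$-disc formed by $\Lambda\times[0,1]\subset\p V\times
D^2$ and a parallel of the core in $\p h_1$. Such a parallel exists because
$\pi_{i-1}(S^{2n-i-1})=0$. The disc meets the belt sphere of $h_1$ transversely
in a single point, its centre. Since $i+(n-2)<2n-1$, we may assume that
$h_2,\dots,h_m$ are attached away from a neighbourhood $U$ of $\p V\cup\Delta$.
Thus $U\subset\p K$.

We now make $\Delta$ isotropic. For $i=0$ there is nothing to do, so let
$i\geq1$. After an isotopy of the handle decomposition, $\Delta$ is isotropic
near its centre. Extend its differential from there to an isotropic
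monomorphism $T\Delta\to\xi$. Identify a neighbourhood of $\p V$ with $\p
V\times D^2$, with contact form $\alpha+\varrho^2d\vartheta$ in polar
coordinates, so that $\xi=\ker\alpha\oplus\C$ along $\p V$. Since $i-1<2n-3$,
we can homotope the monomorphism so that along $\Lambda$ it maps the inward
normal to $1\in\C$ and maps $T\Lambda$ into $\ker\alpha$.

By (T1), $\Lambda$ is homotopic in $\p V$, together with these formal data, to
an isotropic embedded sphere $\Lambda'$. Insert this homotopy into a collar of
$\p\Delta$, so that near its boundary $\Delta$ is the isotropic cylinder
$\Lambda'\times[0,\eps]$. Apply (T1) again, relative to the boundary and the
centre. We obtain an embedded isotropic disc, still called $\Delta$. By
$C^0$-density it lies in $U$, its interior misses $\p V$, and it meets the belt
sphere only at its centre.

Take a contact isotopy that fixes $\p V$ pointwise and near $\p V$ rotates
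$D^2$ through the angle $\pi$. It carries $\Delta$ to a disc $\Delta'$, and
$\Delta\cup\Delta'$ is a smooth isotropic immersed sphere. Its complex normal
bundle is trivial, since a trivialization over $\Delta$ and its image over
$\Delta'$ agree along $\Lambda'$. A generic perturbation in the interior of
$\Delta'$ makes the sphere embedded. For $i=0$, let $\Delta'$ be any other
point of $\p K\setminus\p V$.

Lemma~\ref{lem:model}(B) with $k=i+1$ now performs a surgery along $\Delta$.
The two new handles are attached in $U$, so they can be attached before
$h_2,\dots,h_m$. The attaching sphere of the free $(i+1)$-handle meets the belt
sphere of $h_1$ transversely in one point. Hence these two handles cancel in
the complement of the new hypersurface, and only the free handles
$h_2,\dots,h_m$ remain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\phi$ be a subcritical exhausting plurisubharmonic Morse function with
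distinct critical values. Exhaust $W$ by regular sublevel sets
$\emptyset=W_0\subset W_1\subset\cdots$, with at most one critical point
between consecutive ones. Starting from the empty pair, we construct split
pairs $(K_j,V_j)$ with
$$W_{j-1}\subset\Int K_j,\qquad K_j\prec W_j,$$
and with $V_{j+1}$ as close as we like to $V_j$ near $K_j$.

Given $(K_j,V_j)$, enlarge $K_j$ slightly. The cobordism from it to $W_{j+1}$
is Stein with at most one critical point, of index $<n$. Suppose there is one.
By Lemma~\ref{lem:gp}, (T1) and (T2), we may assume that its attaching sphere
is close to $\p V_j\times\{1\}$. Then Lemma~\ref{lem:model}(A) applies. In
either case we have a subcritical pair whose domain is $\prec W_{j+1}$. By
Lemma~\ref{lem:extend}, we can assume in addition that this domain contains
$W_j$ in its interior. Lemma~\ref{lem:absorb} then gives $(K_{j+1},V_{j+1})$.

If the approximations are close enough, the $V_j$ converge to a closed complex
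hypersurface $V\subset W$ with a defining function $f$, and every pair
$(K_j,V)$ is split. Choose an exhausting function $\phi_0$ on $V$ with regular
sublevel sets $\{\phi_0\leq b_j\}=V\cap K_j$. Put
$$\psi=\phi_0+|z|^2,\qquad T_j=\{\psi\leq b_j\}\subset V\times\C.$$
There are diffeomorphisms $F_j:T_j\to K_j$ that are the identity on $V$ and
induce a fixed complex trivialization of its normal bundle. By uniqueness of
tubular neighbourhoods, we can change $F_{j+1}$ by an isotopy, fixed on $V$ and
supported in $\Int K_{j+1}$, so that it extends $F_j$. The union of the $F_j$
is a diffeomorphism $F:V\times\C\to W$ with $F(q,0)=q$.

The subcritical Stein structures $F^*J$ and $J|_V\times i$ agree along the
deformation retract $V\times0$. So they are homotopic as almost complex
structures, and for $n\geq3$ the theorem follows from (T6).

Now let $n=2$. The inclusions $V\cap K_j\subset W_j$ are homotopy equivalences.
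By the classification of surfaces, $V\cap K_{j+1}$ therefore arises from $V\cap
K_j$ by at most one handle, of the same index as for $W_{j+1}$ and $W_j$.
Choose $\phi_0$ subharmonic with just these critical points. After an isotopy
of $F$ we have $F(T_j)=W_j$ for all $j$. We isotope $F$ further so that it maps
levels of $\psi$ to levels of $\phi$.

Suppose this holds on $T_j$. On $W_{j+1}\setminus\Int W_j$, the stable discs of
$\phi$ and $\psi\circ F^{-1}$ are empty, points or arcs. In the last case the
cobordism retracts onto the union of $\p W_j$ with either arc. By the normal
form in free products, the two arcs are then homotopic with ends on $\p W_j$,
and in dimension four they are isotopic. So after an isotopy the two functions
agree, up to reparametrization, near the union of $\p W_j$ and the stable disc.
Following gradient lines, we get a diffeomorphism of the cobordism that matches
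their levels and is the identity near this union. The cobordism can be
compressed into any neighbourhood of the union, so this diffeomorphism is
isotopic to the identity through embeddings. It is thus induced by an ambient
isotopy supported in $\Int W_{j+2}\setminus W_j$. This completes the inductive
step.

The supports of these isotopies form a locally finite family, so the process
converges. An isotopy of $F$ changes $F^*J$ by a Stein homotopy. At the end the
two structures share a subcritical plurisubharmonic function, and (T6) applies
again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Clearly (iii) implies (ii). Also (ii) implies (i), because a closed complex
hypersurface is Stein of dimension $n-1$.

Assume (i), and let $K$ be a regular sublevel set that contains all critical
points. Then $\pi_1(\p K)\cong\pi_1(K)=:\pi$, and
$$H_i(K,\p K;\Z\pi)\cong H^{2n-i}(K;\Z\pi)=0\qquad\text{for }i\leq n.$$
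So $(K,\p K)$ is $n$-connected. Wall's theorem~\cite{Wa} says that a compact
manifold of dimension $d$ that is $r$-connected relative to its boundary, with
$r\leq d-4$, is built from the boundary by handles of index $>r$. It applies
because $n\leq2n-4$. Dually, $K$ has a handle decomposition with all indices
$<n$.

Thus $(K,\emptyset)$, with $f=1$, is a subcritical pair. Starting from it, run
the induction in the proof of Theorem~\ref{thm:main}. There are no further
critical points, so only Lemmas~\ref{lem:extend} and~\ref{lem:absorb} are
needed. The construction of $V$ and $F$ is unchanged, and gives (iii).
\end{proof}

\end{document}
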